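\documentclass[fleqn,11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\proofof}[1]{\noindent\underline{Proof of #1.}\\}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medskip}

\title{Stationary solutions to coplanar discrete Boltzmann equation models with arbitrary non-zero velocities.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\\
The stationary discrete velocity Boltzmann equation with prescribed inflow is solved for every coplanar model with non-zero velocities, in every bounded Lipschitz domain, and for all indata of finite mass. No genericity, convexity or entropy assumption is made. The solution inherits the integrability of the indata, and in particular is bounded when they are. With a zero velocity, existence can fail. The proof rests on a tail estimate for the suprema of the densities along characteristics, and on a dissipation inequality for the mean difference of a Young measure, which gives strong $L^1$ compactness.
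\footnotetext[1]{2020 Mathematics Subject Classification; 35Q20, 76P05, 82C40.}
\footnotetext[2]{Key words; stationary Boltzmann equation, discrete coplanar velocities, head-on collisions, Young measures.}

\section{Introduction.}

In a discrete velocity model the particles of a gas take only finitely many distinct velocities $v_1,\dots,v_p$, and the Boltzmann equation becomes a semilinear hyperbolic system for their densities $f=(f_i)_{1\le i\le p}$. The collision operator is $Q_i=Q_i^+-Q_i^-$, where
\begin{align*}
Q_i^+(f)=\sum_{j,l,m}\Gamma_{ij}^{lm}f_lf_m,\qquad Q_i^-(f)=f_i\,\nu_i(f),\qquad \nu_i(f)=\sum_{j,l,m}\Gamma_{ij}^{lm}f_j .
\end{align*}
As usual, it is assumed that
\begin{align}
&\Gamma_{ij}^{lm}=\Gamma_{ji}^{lm}=\Gamma_{lm}^{ij}\ge0,\label{sym}\\
&v_i+v_j=v_l+v_m,\quad |v_i|^2+|v_j|^2=|v_l|^2+|v_m|^2\qquad\text{whenever }\Gamma_{ij}^{lm}>0.\label{cons}
\end{align}
Terms with $\{l,m\}=\{i,j\}$ cancel in $Q$, and their coefficients are taken to be zero. A quadruple $(i,j,l,m)$ with $\Gamma_{ij}^{lm}>0$ is called a collision. It is \emph{head-on} if $v_i+v_j=0$. We treat coplanar models, $v_i\in\R^2$, under the single further condition
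\begin{align}\label{nonzero}
v_i\ne0,\qquad 1\le i\le p .
\end{align}
The model need not be normal in the sense of \cite{C}, i.e.\ it may have other collision invariants than mass, momentum and energy.

\begin{example}
Every finite subset of $\mathbb Z^2\setminus\{0\}$ or of $(\mathbb Z+\frac12)^2$, with any coefficients obeying \eqref{sym}-\eqref{cons}, satisfies \eqref{nonzero}. This includes the Broadwell model $(\pm1,0),(0,\pm1)$, and the eight-velocity model obtained by adding $(\pm1,\pm1)$. If a velocity set is invariant under the rotation by $\pi/2$ and all collisions allowed by \eqref{cons} take place, then every velocity undergoes head-on collisions.
\end{example}

Let $\Omega\subset\R^2$ be a bounded open set with Lipschitz boundary and inward normal $n$, and put $\partial\Omega_i^\pm=\{Z\in\partial\Omega;\ \pm v_i\cdot n(Z)>0\}$. An \emph{$i$-characteristic} is a connected component of the intersection of $\Omega$ with a line parallel to $v_i$. The one through $z$ has the end points
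\begin{align*}
z_i^+(z)=z-s_i^+(z)v_i,\qquad z_i^-(z)=z+s_i^-(z)v_i,\qquad s_i^\pm(z)>0,
\end{align*}
and $z_i^\pm(z)\in\partial\Omega_i^\pm$ for a.a.\ $z$. The problem to be solved is
\begin{align}
&v_i\cdot\nabla f_i=Q_i(f)\quad\text{in }\Omega,\label{eq}\\
&f_i=f_{bi}\quad\text{on }\partial\Omega_i^+,\qquad 1\le i\le p.\label{bc}
\end{align}
A function $f\in(L^1_+(\Omega))^p$ is a \emph{mild solution} if, for each $i$, $Q_i^\pm(f)$ are integrable on almost every $i$-characteristic and
\begin{align}\label{mild}
f_i(z)=f_{bi}(z_i^+(z))+\int_{-s_i^+(z)}^0Q_i(f)(z+sv_i)\,ds,\qquad\text{a.a. }z\in\Omega .
\end{align}
Since $\nu_i(f)\in L^1(\Omega)$, this is equivalent to the exponential multiplier form. The solution is also \emph{renormalized} \cite{DPL} if $Q_i^\pm(f)/(1+f_i)\in L^1(\Omega)$, in which case
\begin{align*}
v_i\cdot\nabla\ln(1+f_i)=\frac{Q_i(f)}{1+f_i}
\end{align*}
holds in the sense of distributions. The entropy and the entropy dissipation of $f$ are
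\begin{align*}
\sum_i\int_\Omega f_i\ln f_i\,dz\qquad\text{and}\qquad D(f)=\sum_{i,j,l,m}\Gamma_{ij}^{lm}\int_\Omega(f_lf_m-f_if_j)\ln\frac{f_lf_m}{f_if_j}\,dz,
\end{align*}
with $(a-b)\ln\frac ab$ extended to $[0,\infty[^2$ by lower semicontinuity. The mass inflow and its tail are denoted by
\begin{align*}
M=\sum_i\int_{\partial\Omega_i^+}f_{bi}\,v_i\cdot n\,d\sigma,\qquad T(K)=\sum_i\int_{\partial\Omega_i^+\cap\{f_{bi}>K\}}f_{bi}\,v_i\cdot n\,d\sigma .
\end{align*}
We prove the following.

\begin{theorem}\label{main}
Let a coplanar model satisfy \eqref{sym}-\eqref{nonzero}, let $\Omega$ be a bounded Lipschitz domain, and let $f_b\ge0$ with $M<\infty$. Then \eqref{eq}-\eqref{bc} has a mild and renormalized solution $f\in(L^1_+(\Omega))^p$ such that
\begin{align}\label{tail}
\sum_i\int_{\{f_i>K\}}f_i\,dz\le c_b\,T\Big(\frac K{c_b}\Big),\qquad K\ge c_b,
\end{align}
where $c_b$ depends only on the model, $\Omega$ and $f_b$. It has the following further properties.
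\begin{itemize}
\item[(i)] If $1<\kappa\le\infty$ and $f_{bi}\in L^\kappa(\partial\Omega_i^+,v_i\cdot n\,d\sigma)$ for all $i$, then $f\in(L^\kappa(\Omega))^p$.
\item[(ii)] If $f_{bi}\ln f_{bi}\in L^1(\partial\Omega_i^+,v_i\cdot n\,d\sigma)$ for all $i$, then the entropy and the entropy dissipation of $f$ are finite.
\item[(iii)] Under the hypothesis of (ii), or if there are no head-on collisions, $Q_i^\pm(f)\in L^1(\Omega)$, and \eqref{eq} holds in the sense of distributions.
\item[(iv)] If $\Omega$ is convex and the $f_{bi}$ are restrictions of continuous functions on $\partial\Omega$, then $f$ is continuous in $\Omega$ and satisfies \eqref{eq} at every point.
\end{itemize}
\end{theorem}

Condition \eqref{nonzero} cannot be omitted, even for normal models and constant indata.

\begin{example}\label{counter}
Take $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$, $v_4=0$, with the collision $(1,2,3,4)$ and those obtained from it by \eqref{sym}. The model is normal, and $Q_1=Q_2=-Q_3=-Q_4$ is a positive multiple of $f_3f_4-f_1f_2$. The fourth equation says that $Q_4(f)=0$, so $f_1,f_2,f_3$ are constant along their characteristics. The indata $f_{b1}=f_{b2}=1$, $f_{b3}=0$ then give $0=f_3f_4=f_1f_2=1$. Hence there is no solution, whatever $\Omega$ is.
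\end{example}

The early theory of discrete velocity models, largely one-dimensional, is surveyed in \cite{PI}. In the plane, Cercignani, Illner and Shinbrot \cite{CIS} obtained continuous solutions of the Broadwell model in a rectangle for continuous indata. Arkeryd and Nouri \cite{AN2} treated the same model for indata of finite mass and entropy. In \cite{AN1} they found renormalized solutions for normal models whose velocities are pairwise non-parallel and point into one half-plane, in strictly convex $C^1$ domains, again with finite mass and entropy inflow. The half-plane condition was removed in \cite{AN3}, which to our knowledge is the most general earlier result. It gives mild solutions with finite mass and entropy dissipation for normal models in which no two colliding velocities are parallel, when $\Omega$ is strictly convex and $C^2$ and the entropy inflow is finite.

Theorem \ref{main} contains these existence results. It dispenses with the non-parallelism, the convexity and the entropy hypothesis, and it provides bounded and continuous solutions for general models.

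Parallel colliding velocities cause two difficulties. First, the momentum balance bounds the integral of $f_j$ on lines transversal to $v_j$. In \cite{AN3} this bounds the integrated collision frequency, so that each density is controlled by its outgoing value. That control is lost when $f_i$ and $f_j$ collide while moving on the same line. Here we estimate instead the supremum of the densities on each characteristic. The separation of characteristics into good and bad ones follows \cite{AN1}, and the bound on $\int f_if_j$ for transversal velocities is of the type due to Bony \cite{Bo} and Serre \cite{Se}. The new point is that the mass and momentum balances, restricted to the bad characteristics, close by themselves and give \eqref{tail}.

Second, the product $f_if_j$ is not weakly continuous for parallel velocities, so strong compactness is needed. This is delicate, since oscillations in two directions can produce oscillations in a third one by resonance \cite{MPT}. We use Young measures and compensated compactness \cite{Ta}, and double the variables in the manner of Kruzhkov \cite{Kr} and DiPerna \cite{DP}. It turns out that collisions cannot increase $\sum_i\E|X_i-X_i'|$, where $X$ and $X'$ are independent samples of the Young measure. Since this quantity has no inflow, it vanishes.

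Section \ref{S2} constructs approximations with truncation and convolution. The convolution is removed in Section \ref{S3} by the compactness argument, and the truncation in Section \ref{S4} by the tail estimate. Section \ref{S5} passes from bounded to integrable indata and completes the proof.

\section{Approximations.}\label{S2}

Constants denoted by $c$ depend only on the model and on $\Omega$. Those denoted by $c_b$ may also depend on $f_b$. Write $i\parallel j$ when $v_i$ and $v_j$ are parallel, with the same or with opposite orientation. By \eqref{nonzero} this is an equivalence relation. It is convenient to order the outgoing velocities of a collision.

\begin{lemma}\label{geometry}
In a collision $(i,j,l,m)$ with $i\parallel j$, one has $l\nparallel i$ and $m\nparallel i$, and either the collision is head-on or $|v_l|+|v_m|>|v_i|+|v_j|$. Moreover, there are coefficients $\gamma_{ij}^{lm}\ge0$ such that
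\begin{align}
&\gamma_{ij}^{lm}+\gamma_{ij}^{ml}=2\Gamma_{ij}^{lm},\qquad\gamma_{ij}^{lm}=\gamma_{ji}^{ml}=\gamma_{lm}^{ij},\label{gsym}\\
&\gamma_{ij}^{lm}>0\quad\Longrightarrow\quad l\nparallel j\ \text{ and }\ m\nparallel i.\label{order}
\end{align}
\end{lemma}
\proofof{Lemma \ref{geometry}}
By \eqref{cons}, $[v_i,v_j]$ and $[v_l,v_m]$ are the diagonals of a non-degenerate rectangle. So at most two of the four velocities lie on a given line. Let $i\parallel j$. Then $l,m\nparallel i$, and since $v_i\cdot v_j=v_l\cdot v_m$,
\begin{align*}
|v_i||v_j|=|v_l\cdot v_m|\le|v_l||v_m| .
\end{align*}
If the inequality is strict, conservation of energy gives $|v_l|+|v_m|>|v_i|+|v_j|$. Otherwise $l\parallel m$. Then $v_i+v_j=v_l+v_m$ lies on two different lines through the origin, and so is zero.

Call a collision $(i,j,l,m)$ ordered if $l\nparallel j$ and $m\nparallel i$. If $l\parallel j$ or $m\parallel i$, then $m\nparallel j$ and $l\nparallel i$, since no three of the velocities are parallel. Hence at least one of $(i,j,l,m)$ and $(i,j,m,l)$ is ordered. Put $\gamma_{ij}^{lm}=\Gamma_{ij}^{lm}$ if both are, $\gamma_{ij}^{lm}=2\Gamma_{ij}^{lm}$ if only the first is, and $\gamma_{ij}^{lm}=0$ in all other cases.\cqfd

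Replacing $\Gamma$ by $\gamma$ does not change $Q^\pm$. Set $\gamma_{ij}=\sum_{l,m}\gamma_{ij}^{lm}$, so that $\gamma_{ij}=\gamma_{ji}$ and $\gamma_{ii}=0$. By \eqref{gsym}, for any weights $w_i$,
\begin{align}\label{weak}
\sum_iw_iQ_i(f)=\sum_{i,j,l,m}\gamma_{ij}^{lm}f_if_j(w_l-w_i)=\frac12\sum_{i,j,l,m}\gamma_{ij}^{lm}f_if_j(w_l+w_m-w_i-w_j).
\end{align}

A measurable function $\varphi$ that is constant on each $i$-characteristic will be called an \emph{$i$-function}. Let $\ell_y$, $y\in\R$, be the lines parallel to $v_i$, labelled by their signed distance to the origin. For an $i$-function $\varphi$ and a measurable $g\ge0$, put
\begin{align*}
\|\varphi\|=\frac1{|v_i|}\int_{\partial\Omega_i^\pm}|\varphi|\,|v_i\cdot n|\,d\sigma,\qquad [g]_i=\operatorname*{ess\,sup}_y\int_{\ell_y\cap\Omega}g\,ds .
\end{align*}
Boundary values are always limits along characteristics. By the area formula, $\|\varphi\|=\int_\R\hat\varphi(y)dy$ for either choice of sign, where $\hat\varphi(y)$ is the sum of the values of $|\varphi|$ on the characteristics contained in $\ell_y$. Since $|\varphi|\le\hat\varphi(y)$ on $\ell_y\cap\Omega$, Fubini's theorem gives
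\begin{align}\label{fubini}
\int_\Omega|\varphi|g\,dz\le\|\varphi\|\,[g]_i,\qquad\int_\Omega|\varphi\tilde\varphi|\,dz\le c\|\varphi\|\,\|\tilde\varphi\|,
\end{align}
the latter for any $j$-function $\tilde\varphi$ with $j\nparallel i$.

Let $a\wedge b=\min(a,b)$, applied componentwise to vectors. Let $\mu_\alpha\ge0$ be a smooth mollifier supported in the disc of radius $\alpha$. Functions on $\Omega$ are extended by zero before convolution.

\begin{lemma}\label{first}
Let $k,\alpha>0$, and let $b\ge0$ be bounded indata. The problem
\begin{align}\label{approx}
v_i\cdot\nabla F_i=Q_i^+\big((F\wedge k)*\mu_\alpha\big)-Q_i^-(F\wedge k),\qquad F_i=b_i\ \text{ on }\partial\Omega_i^+,
\end{align}
has a mild solution with $0\le F_i\le\|b\|_\infty+ck^2$.
\end{lemma}
\proofof{Lemma \ref{first}}
Take $\Lambda>k\max_i\sum_j\gamma_{ij}$ and put $\mathcal N(u)=\Lambda u-Q^-(u\wedge k)$, which maps $\R_+^p$ into itself. Suppose that $u_i$ alone is increased by $t$, so that $u_i\wedge k$ increases by some $t'\in[0,t]$. Then $\mathcal N_i$ increases by $\Lambda t-t'\sum_j\gamma_{ij}(u_j\wedge k)\ge0$, and $\mathcal N_j$, $j\ne i$, decreases by $t'\gamma_{ij}(u_j\wedge k)$. These amounts add up to $\Lambda t$. Thus $\mathcal N$ is $\Lambda$-Lipschitz for the $\ell^1$ norm.

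Given $P\in(L^1_+(\Omega))^p$, the map sending $F\in(L^1_+(\Omega))^p$ to the function with components
\begin{align*}
b_i(z_i^+(z))e^{-\Lambda s_i^+(z)}+\int_{-s_i^+(z)}^0e^{\Lambda s}\big(P_i+\mathcal N_i(F)\big)(z+sv_i)\,ds
\end{align*}
is therefore a contraction, with constant $1-e^{-\Lambda t_0}$, $t_0=\operatorname{diam}\Omega/\min|v_i|$. Its fixed point $F[P]$ is Lipschitz in $P$ for the $L^1$ norm. It is a mild solution of $v_i\cdot\nabla F_i=P_i-Q_i^-(F\wedge k)$ with indata $b$, so that $F_i[P]\le\|b\|_\infty+t_0\|P_i\|_\infty$.

On the closed convex set $\{G\in(L^1(\Omega))^p;\ 0\le G_i\le k\}$, the map $G\mapsto Q^+(G*\mu_\alpha)$ is continuous and has relatively compact range. By Schauder's theorem, $G\mapsto F[Q^+(G*\mu_\alpha)]\wedge k$ has a fixed point, and the corresponding $F$ solves \eqref{approx}.\cqfd

\section{Removal of the convolution.}\label{S3}

For a bounded non-negative mild solution $F$ of \eqref{approx}, or of any of the similar problems below, set
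\begin{align}\label{defV}
V_i(z)=\max_{j\parallel i}\ \sup_{-s_i^+(z)<s<s_i^-(z)}F_j(z+sv_i),
\end{align}
where each $F_j$ is taken continuous along its characteristics. Then $V_i$ is an $i$-function, $F_i\le V_i$, and $V_i=V_j$ if $i\parallel j$.

The next lemma is used twice, in case (A) in this section and in case (B) in Section \ref{S5}. An equi-integrable sequence is understood to be bounded in $L^1$.

\begin{lemma}\label{compact}
Let $F^q$, $q\in\N$, be bounded non-negative mild solutions of
\begin{align*}
v_i\cdot\nabla F_i^q=Q_i^+(H^q)-Q_i^-(\phi(F^q)),\qquad F_i^q=b_i^q\ \text{ on }\partial\Omega_i^+,
\end{align*}
where $b_i^q\to b_i$ in $L^1(\partial\Omega_i^+,v_i\cdot n\,d\sigma)$. Assume one of the following.
\begin{itemize}
\item[(A)] $\phi(t)=t\wedge k$, $H^q=\phi(F^q)*\mu_{\alpha_q}$ with $\alpha_q\to0$, and $(F^q)$ is bounded in $L^\infty$.
\item[(B)] $\phi(t)=t$, $H^q=F^q$, and
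\begin{align}
&\sup_q\|V_i^q\|<\infty,\qquad\lim_{K\to\infty}\sup_q\|V_i^q1_{V_i^q>K}\|=0,\qquad1\le i\le p,\label{C1}\\
&\big(1_{V_l^q\le K}H_i^qH_j^q\big)_q\ \text{ is equi-integrable in $\Omega$, whenever }K>0,\ \gamma_{ij}^{lm}>0.\label{C2}
\end{align}
\end{itemize}
Then a subsequence of $(F^q)$ converges in $L^1$ and a.e.\ to a mild solution of $v_i\cdot\nabla F_i=Q_i(\phi(F))$ with indata $b$.
\end{lemma}
\proofof{Lemma \ref{compact}}
Properties \eqref{C1}-\eqref{C2} hold in case (A) as well. They imply that $U^q=(F^q,H^q,V^q)$ is equi-integrable, and that for every $K$
\begin{align}\label{equi}
1_{V_i^q\le K}\,Q_i^+(H^q)\quad\text{and}\quad1_{V_i^q\le K}\,Q_i^-(\phi(F^q))\quad\text{are equi-integrable}.
\end{align}

\noindent\underline{Step 1. The Young measure.}
By the fundamental theorem on Young measures (\cite{Ba}, \cite[Theorem 6.2]{Pe}), there are a subsequence and probability measures $\pi_z$ on $\R_+^{3p}$ with the following property. If $\Psi$ is a Carath\'eodory function and $(\Psi(\cdot,U^q))_q$ is equi-integrable, then $\Psi(\cdot,U^q)$ converges weakly in $L^1(\Omega)$ to $\int\Psi(\cdot,u)d\pi_\cdot(u)$.

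Let $U=(X,Y,W)$ and $U'=(X',Y',W')$ be independent random vectors with law $\pi_z$, and put $Z=\phi(X)$, $Z'=\phi(X')$. Expectations $\E$ are thus functions of $z$. Almost surely $Z_i\le X_i\le W_i$, and $W_i=W_j$ for $i\parallel j$. Write $U_{(i)}=(X_j,Y_j,W_j)_{j\parallel i}$, and likewise $U'_{(i)}$ and $U^q_{(i)}$. We claim that for a.a.\ $z$,
\begin{align}
&U_{(i)}\text{ and }U_{(j)}\text{ are independent if }i\nparallel j,\label{indep}\\
&\E Y_i=\E Z_i=:\varrho_i,\qquad\E|Y_i-Y_i'|\le\E|Z_i-Z_i'|.\label{jensen}
\end{align}

Property \eqref{indep} is an instance of the div-curl lemma \cite{Ta}, and can be checked directly. Let $a^q=\Psi(U^q_{(i)})$ and $\tilde a^q=\tilde\Psi(U^q_{(j)})$, with $\Psi,\tilde\Psi\in C^1_c$ bounded by $1$. By \eqref{equi}, $v_i\cdot\nabla a^q$ and $v_j\cdot\nabla\tilde a^q$ are bounded in $L^1$ on each compact subset of $\Omega$, for $q$ large. On a parallelogram $\mathcal P\subset\Omega$ with sides $\delta v_i$ and $\delta v_j$, replace $a^q$ by its average in the direction $v_i$, and $\tilde a^q$ by its average in the direction $v_j$. The integral of the product of the two averages factorizes, so
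\begin{align*}
\Big|\int_{\mathcal P}a^q\tilde a^q-\frac1{|\mathcal P|}\int_{\mathcal P}a^q\int_{\mathcal P}\tilde a^q\Big|\le\delta\int_{\mathcal P}\big(|v_i\cdot\nabla a^q|+|v_j\cdot\nabla\tilde a^q|\big).
\end{align*}
Sum over a grid of such parallelograms covering a compact subset of $\Omega$, and let $q\to\infty$, then $\delta\to0$. This gives $\E[\Psi(U_{(i)})\tilde\Psi(U_{(j)})]=\E\Psi(U_{(i)})\,\E\tilde\Psi(U_{(j)})$ a.e. A countable dense family of test functions yields \eqref{indep}.

In case (B), \eqref{jensen} is trivial. In case (A), convolution with $\mu_{\alpha_q}$ does not affect weak limits. Hence $\E Y_i=\E Z_i$, and $|H_i^q-t|\le|\phi(F_i^q)-t|*\mu_{\alpha_q}$ gives $\E|Y_i-t|\le\E|Z_i-t|$ for all $t\in\R$. Using this twice, $\E|Y_i-Y_i'|\le\E|Z_i-Y_i'|\le\E|Z_i-Z_i'|$.

Finally, \eqref{indep}, \eqref{fubini} and \eqref{C1} imply
\begin{align}\label{rho}
\int_\Omega\varrho_i\varrho_j\le\int_\Omega\E[W_iW_j]\le\liminf_q\int_\Omega V_i^qV_j^q<\infty,\qquad i\nparallel j.
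\end{align}

\noindent\underline{Step 2. Doubling of variables.}
For $K\in\N^*$ let $\omega_K(t)=1\wedge(2-t/K)_+$, and put
\begin{align*}
&w_i=\omega_K(W_i)\omega_K(W_i'),\qquad\varepsilon_i=\sgn(X_i-X_i'),\qquad R_i(U)=Q_i^+(Y)-Q_i^-(Z),\\
&a_i^K=\E\big[w_i|X_i-X_i'|\big],\qquad g_i^K=\E\big[w_i\varepsilon_i\big(R_i(U)-R_i(U')\big)\big],
\end{align*}
with $\sgn0=0$. By \eqref{equi}, $g_i^K\in L^1(\Omega)$. Let $\psi_\delta(t)=\sqrt{t^2+\delta^2}-\delta$. The function $\omega=\omega_K(V_i^q)\omega_K(V_i^{q'})$ is an $i$-function, so
\begin{align*}
\omega\,\psi_\delta(F_i^q-F_i^{q'})(z)={}&\omega\,\psi_\delta(b_i^q-b_i^{q'})(z_i^+(z))\\
&+\int_{-s_i^+(z)}^0\Big(\omega\,\psi_\delta'(F_i^q-F_i^{q'})\big(R_i(U^q)-R_i(U^{q'})\big)\Big)(z+sv_i)\,ds .
\end{align*}
Take weak $L^1$ limits, first as $q'\to\infty$ and then as $q\to\infty$. Both are justified by \eqref{equi}, since integration along characteristics is a bounded operator on $L^1(\Omega)$. The boundary term disappears. Letting $\delta\to0$, we get
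\begin{align}\label{eqa}
a_i^K(z)=\int_{-s_i^+(z)}^0g_i^K(z+sv_i)\,ds .
\end{align}
So $a_i^K$ is absolutely continuous on almost every $i$-characteristic, and its outflow is
\begin{align*}
O_i^K:=\int_{\partial\Omega_i^-}a_i^K|v_i\cdot n|\,d\sigma=\int_\Omega g_i^K\,dz .
\end{align*}
Like $a_i^K$, it is non-negative and non-decreasing in $K$.

\medskip
\noindent\underline{Step 3. The dissipation inequality.}
Write $\Delta_i=Z_i-Z_i'$ and $\bar Z_i=\frac12(Z_i+Z_i')$. Since $\phi$ is non-decreasing and $1$-Lipschitz, $\varepsilon_i\Delta_i=|\Delta_i|\le|X_i-X_i'|$. We have
\begin{align}
&g_l^K=\sum_{i,j,m}\gamma_{ij}^{lm}\,\mathcal G_{ijl}^K-\sum_j\gamma_{lj}\,\mathcal L_{lj}^K,\label{split}\\
&\mathcal G_{ijl}^K=\E\big[w_l\varepsilon_l(Y_iY_j-Y_i'Y_j')\big],\qquad\mathcal L_{ij}^K=\E\big[w_i\varepsilon_i(Z_iZ_j-Z_i'Z_j')\big].\nonumber
\end{align}
Fix $(i,j,l,m)$ with $\gamma_{ij}^{lm}>0$, and recall that $l\nparallel j$.

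Suppose first that $i\parallel j$. By \eqref{indep}, each of $Y_iY_j$ and $Y_i'Y_j'$ is independent of $(U_{(l)},U'_{(l)})$. By \eqref{C2}, either $\omega_K(W_l)=0$ almost surely or $\E[Y_iY_j]<\infty$. Also $\E[w_l\varepsilon_l]=0$ by antisymmetry. Consequently
\begin{align}\label{par}
\mathcal G_{ijl}^K=0,\qquad\mathcal L_{ij}^K=\E\big[w_i\big(|\Delta_i|\bar Z_j+\varepsilon_i\Delta_j\bar Z_i\big)\big],\qquad i\parallel j .
\end{align}

Suppose next that $i\nparallel j$. If $\varrho_j=0$, both terms vanish. Otherwise use that $Y_j'$ is independent of $(U,U'_{(l)})$, that $Z_j'$ is independent of $(U,U'_{(i)})$, and the same facts with $U$ and $U'$ exchanged. This gives
\begin{align}\label{trans}
\mathcal G_{ijl}^K=\frac1{\varrho_j}\E\big[w_l\varepsilon_l(Y_i-Y_i')Y_jY_j'\big],\qquad\mathcal L_{ij}^K=\varrho_j\,\E\big[w_i|\Delta_i|\big],\qquad i\nparallel j .
\end{align}
Both are bounded in absolute value by $2\varrho_i\varrho_j$, which is integrable by \eqref{rho}. As $K\to\infty$ they converge to the expressions $\mathcal G^\infty_{ijl}$ and $\mathcal L^\infty_{ij}$ obtained by replacing $w_l$ and $w_i$ by $1$. By \eqref{indep} and \eqref{jensen},
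\begin{align}\label{key}
\mathcal G^\infty_{ijl}\le\frac1{\varrho_j}\E\big[|Y_i-Y_i'|Y_jY_j'\big]=\varrho_j\,\E|Y_i-Y_i'|\le\varrho_j\,\E|\Delta_i|=\mathcal L^\infty_{ij}.
\end{align}

Now sum \eqref{split} over $l$ and integrate. For $i\parallel j$ we have $w_i=w_j$, so $i$ and $j$ can be exchanged in the first term of $\mathcal L^K_{ij}$ in \eqref{par}. The result is
\begin{align*}
\sum_iO_i^K+\sum_{i\parallel j}\gamma_{ij}\int_\Omega\E\big[w_i\big(|\Delta_j|+\varepsilon_i\Delta_j\big)\bar Z_i\big]=\sum_{i\nparallel j}\sum_{l,m}\gamma_{ij}^{lm}\int_\Omega\big(\mathcal G^K_{ijl}-\mathcal L^K_{ij}\big).
\end{align*}
Every term on the left is non-negative and non-decreasing in $K$. The right-hand side has a non-positive limit by \eqref{key}. Hence all terms on the left vanish for every $K$, and equality holds in \eqref{key} a.e. In particular $O_i^K=0$, and for a.a.\ $z$, almost surely,
\begin{align}\label{signs}
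\begin{aligned}
&\varepsilon_i\Delta_j\bar Z_i\le0&&\text{if }i\parallel j,\ \gamma_{ij}>0,\\
&\varepsilon_l(Y_i-Y_i')Y_jY_j'\ge0&&\text{if }i\nparallel j,\ \gamma_{ij}^{lm}>0.
\end{aligned}
\end{align}

\noindent\underline{Step 4. Conclusion.}
By \eqref{par}, \eqref{trans} and \eqref{signs}, all the $\mathcal G^K_{ijl}$ are non-negative. Moreover $\mathcal L^K_{ij}\le\varrho_ja_i^K$ if $i\nparallel j$. If $i\parallel j$, then $\bar Z_j\le2K$ where $w_i\ne0$, so that $\mathcal L_{ij}^K\le2Ka_i^K$. Therefore, along almost every $i$-characteristic,
\begin{align*}
v_i\cdot\nabla a_i^K=g_i^K\ge-c\Big(K+\sum_j\varrho_j\Big)a_i^K .
\end{align*}
The coefficient is integrable on almost every characteristic, and $a_i^K$ vanishes at the outgoing end. By Gronwall's lemma, $a_i^K=0$ for every $K$. Thus $X=X'$ almost surely, which means that $X$ is a constant $F(z)$. Taking $\Psi(z,U)=|X-F(z)|$ shows that $F^q\to F$ in $L^1$, and so a.e.\ along a subsequence. It follows that $H^q\to\phi(F)$ in $L^1$, and that $Y=Z=\phi(F)$.

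It remains to identify the equation. The function $\bar\omega_K=\E\,\omega_K(W_i)$ is a weak limit of $i$-functions, hence an $i$-function, and it increases to $1$ a.e.\ as $K\to\infty$. Multiply the mild form for $F_i^q$ by $\omega_K(V_i^q)$ and let $q\to\infty$. By \eqref{equi}, $\bar\omega_KQ_i^\pm(\phi(F))\in L^1(\Omega)$, and the mild form for $F_i$ holds after multiplication by $\bar\omega_K$. Almost every characteristic has $\bar\omega_K>0$ for some $K$, so $F$ is a mild solution.\cqfd

\begin{lemma}\label{truncated}
For $k>0$ and bounded indata $b\ge0$, there is a bounded non-negative mild solution of
\begin{align}\label{eqk}
v_i\cdot\nabla F_i=Q_i(F\wedge k),\qquad F_i=b_i\ \text{ on }\partial\Omega_i^+ .
\end{align}
\end{lemma}
\proofof{Lemma \ref{truncated}}
Apply case (A) of Lemma \ref{compact} to the solutions given by Lemma \ref{first} for $\alpha=1/q$.\cqfd

\section{Removal of the truncation.}\label{S4}

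Let $\mathcal S$ be the set of all bounded non-negative mild solutions of \eqref{eqk}, for all $k\in\,]0,\infty]$ and all indata $0\le b\le f_b$. The estimates of this section are uniform on $\mathcal S$. For $F\in\mathcal S$, write
\begin{align*}
Q_i=Q_i(F\wedge k),\qquad r_{ij}=(F_i\wedge k)(F_j\wedge k)\le F_iF_j\le V_iV_j .
\end{align*}
Integration along characteristics shows that, for a bounded $i$-function $\chi_i$,
\begin{align}\label{green}
v_i\cdot\nabla(1_\Omega\chi_iF_i)=1_\Omega\chi_iQ_i+\chi_iF_i\,v_i\cdot n\,d\sigma\qquad\text{in }\mathcal D'(\R^2).
\end{align}

The first estimate of the next lemma is the one used in \cite[Proposition 3.1]{AN3}. The second is a special case of Serre's inequality \cite{Se}. A short proof of both is included.

\begin{lemma}\label{stress}
Let $h_1,\dots,h_p\ge0$ be bounded functions on $\R^2$, vanishing outside $\Omega$. Assume that $\mathbf m=\sum_iv_i\,(v_i\cdot\nabla h_i)$ is a measure on $\R^2$ of finite total variation $|\mathbf m|$. Then
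\begin{align*}
[h_i]_j\le c|\mathbf m|,\qquad\int_\Omega h_ih_j\,dz\le c|\mathbf m|^2,\qquad i\nparallel j .
\end{align*}
\end{lemma}
\proofof{Lemma \ref{stress}}
Mollification does not increase $|\mathbf m|$, so it suffices to treat smooth compactly supported $h_i$, with integrals over whole lines and over $\R^2$. Take the $x$-axis parallel to $v_j$. Write $v_l=(\xi_l,\zeta_l)$ and $P=\sum_lh_l\,v_l\otimes v_l$. Then $|P_{12}|\le cP_{22}$, and
\begin{align*}
\partial_xP_{11}+\partial_yP_{12}=\mathbf m_1,\qquad\partial_xP_{12}+\partial_yP_{22}=\mathbf m_2 .
\end{align*}
Integration of the second equation over a half-plane gives $\int P_{22}(x,y)dx\le|\mathbf m|$ for every $y$. As $\zeta_i\ne0$, this is the first estimate.

Put $\tilde g(x,y)=\int_{-\infty}^xg(x',y)dx'$. Then $\partial_y\tilde P_{22}=\tilde{\mathbf m}_2-P_{12}$, and two integrations by parts give
\begin{align*}
\int(P_{11}P_{22}-P_{12}^2)=-\int\mathbf m_1\tilde P_{22}-\int P_{12}\,\tilde{\mathbf m}_2\le c|\mathbf m|\,\sup_y\int P_{22}\,dx\le c|\mathbf m|^2 .
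\end{align*}
The integrand on the left equals $\sum_{l<m}\det(v_l,v_m)^2h_lh_m$.\cqfd

Let each $\chi_i$ be an $i$-function with values in $\{0,1\}$, such that $\chi_i=\chi_j$ when $i\parallel j$. Define
\begin{align*}
&B^\pm=\sum_i\int_{\partial\Omega_i^\pm}\chi_iF_i\,|v_i\cdot n|\,d\sigma,\qquad B=B^++B^-,\\
&J=\sum_{i,j,l,m}\gamma_{ij}^{lm}\int_\Omega r_{ij}|\chi_l-\chi_i|\,dz,\qquad I=\sum_{i\nparallel j}\int_\Omega\chi_iF_iF_j\,dz .
\end{align*}
Thus $B$ is the flow through the boundary along the selected characteristics, and $J$ counts the transitions between them and the other ones. Below, $\sum^*$ denotes a sum over the collisions $(i,j,l,m)$ that are not head-on.

\begin{lemma}\label{sup}
For $F\in\mathcal S$,
\begin{align}\label{supest}
\sum_i\|\chi_iV_i\|+{\sum}^*\gamma_{ij}^{lm}\int_\Omega\chi_ir_{ij}\,dz\le c(B+J+I).
\end{align}
Moreover, there is a constant $A\ge1$, depending only on the model, $\Omega$ and $M$, such that
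\begin{align}\label{A}
\sum_i\|V_i\|+{\sum}^*\gamma_{ij}^{lm}\int_\Omega r_{ij}\,dz\le A .
\end{align}
\end{lemma}
\proofof{Lemma \ref{sup}}
Denote the second term of \eqref{supest} by $N$. Its part with $i\nparallel j$ is at most $cI$. For the other part use \eqref{weak} with $w_i=\chi_i|v_i|$:
\begin{align*}
\sum_i\chi_i|v_i|Q_i={}&\sum_{i,j,l,m}\gamma_{ij}^{lm}r_{ij}(\chi_l-\chi_i)|v_l|+\sum_{i\nparallel j}\sum_{l,m}\gamma_{ij}^{lm}r_{ij}\chi_i\big(|v_l|-|v_i|\big)\\
&+\frac12\sum_{i\parallel j}\sum_{l,m}\gamma_{ij}^{lm}r_{ij}\chi_i\big(|v_l|+|v_m|-|v_i|-|v_j|\big).
\end{align*}
By \eqref{green}, the integral of the left-hand side is at most $cB$. The first two sums on the right have $L^1$ norms at most $cJ$ and $cI$. In the last sum, the factor in parentheses is zero for head-on collisions, and positive for the others by Lemma \ref{geometry}. Hence $N\le c(B+J+I)$.

Fix an index $i_0$ and a unit vector $e$ parallel to $v_{i_0}$, and put $u=\sum_{i\parallel i_0}|v_i|^2F_i$. Then $e\cdot\nabla u=\sum_iw_iQ_i$, with $w_i=v_i\cdot e$ for $i\parallel i_0$ and $w_i=0$ otherwise. In a head-on collision $w_i+w_j=w_l+w_m=0$. So \eqref{weak} and \eqref{gsym} give
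\begin{align*}
\int_\Omega\chi_{i_0}|e\cdot\nabla u|\,dz\le c\,{\sum}^*\gamma_{ij}^{lm}\int_\Omega r_{ij}(\chi_i+\chi_l)\,dz\le c(N+J).
\end{align*}
On each characteristic, $V_{i_0}\le c\sup u$, and $\sup u$ is at most the value of $u$ at one end plus the variation of $u$. Therefore $\|\chi_{i_0}V_{i_0}\|\le c(B+N+J)$, which proves \eqref{supest}.

Take now $\chi_i\equiv1$. Then $J=0$, and $B\le2M$ by conservation of mass. By \eqref{green} and conservation of momentum, Lemma \ref{stress} applies to $h_i=1_\Omega F_i$ with $|\mathbf m|\le cM$. So $I\le cM^2$, and \eqref{A} follows.\cqfd

From now on $\chi_i=1_{V_i>K}$, and
\begin{align*}
\tau(K)=\sum_i\|V_i1_{V_i>K}\|\le A .
\end{align*}
Note that $\sum_i\|\chi_i\|\le\tau(K)/K$. Part (a) of the next lemma comes from the mass balance on the characteristics where $V_i>K$, and part (b) from the momentum balance there.

\begin{lemma}\label{balance}
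There is $\eta>0$, depending only on the model and $\Omega$, such that the following holds for $F\in\mathcal S$ and $1\le K_0\le K_1\le K$.
\begin{itemize}
\item[(a)] $B+J\le2B^++c\,\theta\,\tau(K)$, where $\theta=\tau(K_1)-\tau(K)+AK_1/K$.
\item[(b)] If $\tau(K_0)-\tau(K)\le\eta$, then $\tau(K)\le cAe^{cK_0}(B+J)$.
\end{itemize}
\end{lemma}
\proofof{Lemma \ref{balance}}
(a) Write $J=J^++J^-$, where $J^\pm$ is defined as $J$ with $(\chi_l-\chi_i)_\pm$ in place of $|\chi_l-\chi_i|$. By \eqref{green} and \eqref{weak} with $w_i=\chi_i$, we have $B^--B^+=J^+-J^-$, that is,
\begin{align*}
B+J=2B^++2J^+ .
\end{align*}
Consider a term $r_{ij}\chi_l(1-\chi_i)$ of $J^+$. It vanishes unless $l\nparallel i$, and $l\nparallel j$ by \eqref{order}. Put $\tilde V_i=V_i1_{K_1<V_i\le K}$, so that $\sum_i\|\tilde V_i\|=\tau(K_1)-\tau(K)$. Then
\begin{align*}
r_{ij}\chi_l(1-\chi_i)\le\chi_l(K_1+\tilde V_i)V_j\le K_1\chi_lV_j+K\chi_l\tilde V_i+\tilde V_i\,\chi_jV_j .
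\end{align*}
The last product is zero if $i\parallel j$. The second inequality of \eqref{fubini} therefore applies to all three terms, and gives $J^+\le c\,\theta\,\tau(K)$.

(b) Choose coordinates $(x,y)$ such that $0\le x\le\operatorname{diam}\Omega$ in $\Omega$, and such that the first components $\xi_i$ of the velocities are all non-zero. For $\lambda>0$ put
\begin{align*}
h_i=1_\Omega\,e^{-\lambda x}\chi_iF_i,\qquad\Phi=\max_{i\nparallel j}\,[h_i]_j .
\end{align*}
By \eqref{green}, the measure $\mathbf m$ of Lemma \ref{stress} is
\begin{align*}
\mathbf m=\mathbf m^0-\lambda\sum_i\xi_iv_ih_i,\qquad\mathbf m^0=e^{-\lambda x}\sum_iv_i\chi_i\big(1_\Omega Q_i+F_i\,v_i\cdot n\,d\sigma\big).
\end{align*}
Its first component has integral zero, so $\lambda\sum_i\xi_i^2\int h_i\le|\mathbf m^0|$. Together with Lemma \ref{stress}, this gives
\begin{align}\label{m0}
\lambda\sum_i\int_\Omega h_i\le c|\mathbf m^0|,\qquad\Phi\le c|\mathbf m|\le c|\mathbf m^0|,
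\end{align}
with $c$ independent of $\lambda$.

To estimate $\mathbf m^0$, use \eqref{weak}, \eqref{gsym} and $v_m-v_j=-(v_l-v_i)$:
\begin{align*}
\sum_iv_i\chi_iQ_i=\sum_{i,j,l,m}\gamma_{ij}^{lm}r_{ij}(\chi_l-\chi_i)v_l+\frac12\sum_{i,j,l,m}\gamma_{ij}^{lm}r_{ij}(\chi_i-\chi_j)(v_l-v_i).
\end{align*}
In the last sum, only pairs with $\chi_i\ne\chi_j$ contribute, and these satisfy $i\nparallel j$. That sum is thus bounded in modulus by
\begin{align*}
c\sum_{i\nparallel j}\chi_iF_i(1-\chi_j)V_j\le c\sum_{i\nparallel j}\chi_iF_i\big(K_0+V_j1_{K_0<V_j\le K}\big).
\end{align*}
If $\tau(K_0)-\tau(K)\le\eta$, the first inequality of \eqref{fubini} and then \eqref{m0} yield
\begin{align*}
|\mathbf m^0|\le c\Big(B+J+K_0\sum_i\int_\Omega h_i+\eta\,\Phi\Big)\le c_1(B+J)+c_1\Big(\frac{K_0}\lambda+\eta\Big)|\mathbf m^0|,
\end{align*}
where $c_1$ depends only on the model and $\Omega$. Take $\eta=1/(4c_1)$ and $\lambda=4c_1K_0$. Since $|\mathbf m^0|$ is finite, $|\mathbf m^0|\le2c_1(B+J)$, and so $\Phi\le c(B+J)$. By \eqref{fubini} and \eqref{A},
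\begin{align*}
I\le e^{\lambda\operatorname{diam}\Omega}\sum_{i\nparallel j}\int_\Omega h_iV_j\,dz\le cAe^{cK_0}(B+J).
\end{align*}
Insert this into \eqref{supest}.\cqfd

\begin{lemma}\label{taillemma}
There is a constant $c_b\ge1$ such that $\tau(K)\le c_b\,T(K/c_b)$ for all $F\in\mathcal S$ and $K\ge c_b$.
\end{lemma}
\proofof{Lemma \ref{taillemma}}
For any $L\ge1$, splitting the indata at the level $K/L$ gives $B^+\le T(K/L)+c\,\tau(K)/L$. Combine this with both parts of Lemma \ref{balance}, and choose $L$ so large that the multiples of $\tau(K)$ on the right can be absorbed. It follows that for each $K_0\ge1$ there is $L=L(K_0)\ge1$ such that, for $F\in\mathcal S$ and $K_1\ge K_0$,
\begin{align}\label{implication}
\left.\begin{aligned}
&\tau(K_0)-\tau(K)\le\eta,\\
&\tau(K_1)-\tau(K)\le1/L,\quad K\ge LK_1
\end{aligned}\right\}\quad\Longrightarrow\quad\tau(K)\le L\,T(K/L).
\end{align}

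We first show that $\tau(K)\to0$ as $K\to\infty$, uniformly on $\mathcal S$. If not, there are $\epsilon>0$ and $F^q\in\mathcal S$ whose tails satisfy $\tau_q(q)\ge\epsilon$. Along a subsequence, $\tau_q(K)$ has a limit $t(K)$ for every $K\in\N^*$, and $t(K)$ decreases to some $t_\infty\ge\epsilon$. Choose an integer $K_0$ with $t(K_0)<t_\infty+\eta$, and then an integer $K_1\ge K_0$ with $t(K_1)<t_\infty+1/L$, where $L=L(K_0)$. For each integer $K\ge LK_1$, the hypotheses of \eqref{implication} hold for $F^q$ when $q$ is large. Hence $t_\infty\le L\,T(K/L)$. The right-hand side tends to zero as $K\to\infty$ because $M<\infty$, a contradiction.

We can now choose $K_0\ge1$ with $\tau(K_0)\le\eta$ on all of $\mathcal S$, and then $K_1\ge K_0$ with $\tau(K_1)\le1/L(K_0)$ on all of $\mathcal S$. By \eqref{implication}, the lemma holds with $c_b=L(K_0)K_1$.\cqfd

\begin{lemma}\label{bounded}
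For bounded non-negative indata, \eqref{eq}-\eqref{bc} has a bounded non-negative mild solution.
\end{lemma}
\proofof{Lemma \ref{bounded}}
Here $T(K)=0$ for $K\ge\|f_b\|_\infty$. By Lemma \ref{taillemma}, the solution of \eqref{eqk} with $b=f_b$ given by Lemma \ref{truncated} is bounded by $c_b\max(1,\|f_b\|_\infty)$, whatever $k$ is. For $k$ larger than this number, $F\wedge k=F$.\cqfd

\section{Passage to the limit in the indata.}\label{S5}

Let $f_b$ be as in Theorem \ref{main}. For $q\in\N^*$, let $F^q$ be a solution with indata $f_b\wedge q$ given by Lemma \ref{bounded}. It belongs to $\mathcal S$, with $k=\infty$. The theorem follows from the three lemmas of this section.

\begin{lemma}\label{limit}
A subsequence of $(F^q)$ converges in $L^1$ and a.e.\ to a mild and renormalized solution $f$ of \eqref{eq}-\eqref{bc}, which satisfies \eqref{tail}.
\end{lemma}
\proofof{Lemma \ref{limit}}
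We check the hypotheses of case (B) of Lemma \ref{compact}. Property \eqref{C1} follows from \eqref{A} and Lemma \ref{taillemma}. For \eqref{C2}, let $\gamma_{ij}^{lm}>0$ and $K\ge\max(1,K')$, and put $\chi_i=1_{V_i^q>K}$. Then
\begin{align*}
1_{V_l^q\le K'}F_i^qF_j^q\le K^2+\begin{cases}(\chi_i+\chi_j)V_i^qV_j^q,&i\nparallel j,\\[2pt] F_i^qF_j^q\,|\chi_l-\chi_i|,&i\parallel j.\end{cases}
\end{align*}
In both cases the last term has integral at most $cA\,\tau_q(K)$. In the first case this is \eqref{fubini}. In the second it is Lemma \ref{balance}(a), since $B^+\le c\,\tau_q(K)$ and $\theta\le2A$. As $\tau_q(K)\to0$ uniformly in $q$ when $K\to\infty$, \eqref{C2} holds for every level $K'$. So a subsequence converges to a mild solution $f$.

Since $\sum_i\int_{\{F_i^q>K\}}F_i^q\le c\,\tau_q(K)$, Lemma \ref{taillemma} and Fatou's lemma give \eqref{tail}. Next, $Q_i^-(f)/(1+f_i)\le\nu_i(f)\in L^1(\Omega)$. Integration of the equation for $\ln(1+F_i^q)$ gives
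\begin{align*}
\int_\Omega\frac{Q_i^+(F^q)}{1+F_i^q}\,dz\le\int_\Omega\nu_i(F^q)\,dz+\int_{\partial\Omega_i^-}F_i^q|v_i\cdot n|\,d\sigma\le cA+M .
\end{align*}
By Fatou's lemma $Q_i^+(f)/(1+f_i)\in L^1(\Omega)$, so $f$ is renormalized.\cqfd

\begin{lemma}\label{integrability}
The solution $f$ has the properties (i), (ii) and (iii) of Theorem \ref{main}.
\end{lemma}
\proofof{Lemma \ref{integrability}}
For $\kappa=\infty$, (i) is immediate from \eqref{tail}. For $\kappa<\infty$, multiply \eqref{tail} by $K^{\kappa-2}$ and integrate over $K\ge c_b$. The same argument with the factor $K^{-1}$ shows that $f_i\ln f_i\in L^1(\Omega)$ under the hypothesis of (ii).

For the dissipation, let $\Theta(t)=t\ln t-t+1\ge0$ and $0<\delta<\frac12$. Multiply the equation for $F_i^q$ by $\ln(F_i^q+\delta)$, sum over $i$, integrate, and drop the outflow of $\Theta(F_i^q+\delta)$. Since $F^q$ is bounded and
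\begin{align*}
(F_l^q+\delta)(F_m^q+\delta)-(F_i^q+\delta)(F_j^q+\delta)=F_l^qF_m^q-F_i^qF_j^q+O(\delta)
\end{align*}
for fixed $q$, we obtain
\begin{align*}
\frac14D(F^q+\delta)\le\sum_i\int_{\partial\Omega_i^+}\Theta(f_{bi}\wedge q+\delta)\,v_i\cdot n\,d\sigma+O(\delta|\ln\delta|).
\end{align*}
Let $\delta\to0$ and then $q\to\infty$. Fatou's lemma gives $D(f)\le4\sum_i\int_{\partial\Omega_i^+}\Theta(f_{bi})\,v_i\cdot n\,d\sigma$, which proves (ii).

By \eqref{A}, \eqref{fubini} and Fatou's lemma, $f_if_j\in L^1(\Omega)$ whenever $i\nparallel j$, and also whenever $(i,j,l,m)$ is a collision that is not head-on. For a head-on collision, distinguish whether $f_if_j\le4f_lf_m$ or not. This gives
\begin{align*}
f_if_j\le f_if_l+f_jf_m+(f_if_j-f_lf_m)\ln\frac{f_if_j}{f_lf_m}.
\end{align*}
Here $l\nparallel i$ and $m\nparallel j$, so the right-hand side is integrable when $D(f)<\infty$. This proves (iii).\cqfd

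\begin{lemma}\label{continuity}
Under the hypotheses of Theorem \ref{main}(iv), every bounded mild solution $f$ is, after modification on a null set, continuous in $\Omega$, and it satisfies \eqref{eq} at every point.
\end{lemma}
\proofof{Lemma \ref{continuity}}
Take each $f_j$ Borel measurable, uniformly Lipschitz along all $j$-characteristics, and zero outside $\Omega$. Fix a class $\mathcal I$ of parallel velocities, and choose coordinates with $v_i=(\xi_i,0)$ for $i\in\mathcal I$. By convexity,
\begin{align*}
\Omega=\{(x,y);\ y^-<y<y^+,\ x^-(y)<x<x^+(y)\},
\end{align*}
with $x^\pm$ continuous. Let $j\notin\mathcal I$ and $y\in\,]y^-,y^+[$. Then $f_j((x,y)+tv_j)\to f_j(x,y)$ as $t\to0$, for every $x\ne x^\pm(y)$. By dominated convergence and the continuity of translations, the map $y\mapsto f_j(\cdot,y)$ is continuous with values in $L^1(\R)$.

For a.a.\ $y$, the functions $u_i=f_i(\cdot,y)$, $i\in\mathcal I$, take the prescribed ingoing values and solve
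\begin{align}\label{ode}
\xi_iu_i'=S_i+\sum_{l\in\mathcal I}\beta_{il}u_l-\beta_iu_i-\sum_{j\in\mathcal I}\gamma_{ij}u_iu_j\qquad\text{on }]x^-(y),x^+(y)[ .
\end{align}
By \eqref{order}, the coefficients are
\begin{align*}
S_i=\sum_j\sum_{l,m\notin\mathcal I}\gamma_{ij}^{lm}f_lf_m,\qquad\beta_{il}=\sum_j\sum_{m\notin\mathcal I}\gamma_{ij}^{lm}f_m,\qquad\beta_i=\sum_{m\notin\mathcal I}\gamma_{im}f_m .
\end{align*}
They are bounded, non-negative, and continuous in $y$ with values in $L^1(\R)$. By \eqref{gsym}, $\sum_{i\in\mathcal I}\beta_{il}\le\beta_l$.

For every $y$, this two-point problem has at most one non-negative Lipschitz solution. Indeed, let $d$ be the difference and $\bar u$ the mean of two solutions. Then
\begin{align*}
\Big(\sum_{i\in\mathcal I}\xi_i|d_i|\Big)'\le\sum_{l\in\mathcal I}\Big(\sum_{i\in\mathcal I}\beta_{il}-\beta_l\Big)|d_l|-\sum_{i,j\in\mathcal I}\gamma_{ij}\big(|d_j|+d_j\sgn d_i\big)\bar u_i\le0 .
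\end{align*}
By the boundary conditions, $\sum\xi_i|d_i|$ is non-positive at $x^-(y)$ and non-negative at $x^+(y)$. So it vanishes identically. Hence all the $d_i$ vanish at $x^-(y)$, and $d=0$ by Gronwall's lemma.

The solutions $f_i(\cdot,y)$ are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem and the continuity of the coefficients and the indata, \eqref{ode} has a solution with the same bounds for every $y$. By uniqueness, it depends continuously on $(x,y)$. Thus each $f_i$, $i\in\mathcal I$, has a continuous representative. This holds for every class $\mathcal I$, so $Q(f)$ is continuous as well, and \eqref{eq} holds pointwise.\cqfd

Since $f$ is bounded by (i) under the hypotheses of (iv), the proof of Theorem \ref{main} is complete.

\begin{remark}
Conservation of energy was used only to obtain Lemma \ref{geometry} and $\gamma_{ii}=0$. These hold trivially if no two velocities are parallel and each collision involves four different indices. Theorem \ref{main} therefore also gives solutions independent of $z_3$ in a cylinder $\Omega\times\R$, for indata independent of $z_3$ and any three-dimensional model whose velocities have pairwise linearly independent projections on the $(z_1,z_2)$-plane.
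\end{remark}

\begin{remark}
No uniqueness is asserted. Example \ref{counter} also leaves open whether models with a zero velocity are solvable for indata bounded above and away from zero. The problem in three space dimensions is not settled here. The proof depends on the plane through \eqref{fubini}, Lemma \ref{stress} and \eqref{indep}; in $\R^3$, densities with different velocities can oscillate in a common direction.
\end{remark}

\end{document}
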